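\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Double walls and Fenchel-Nielsen coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hollands and Neitzke showed that a spectral network of Fock-Goncharov or
Fenchel-Nielsen type identifies framed flat $SL(2)$-connections on a surface with
equivariant $GL(1)$-connections on a double cover, and that the abelian holonomies
are the coordinates after which the networks are named. We give a short,
self-contained proof. In one direction the line bundle is glued by projections.
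In the other, the equations for the jumps at the walls are equivalent to a linear
recursion, which leaves one scalar equation for each side of each annulus.
The argument does not distinguish types of network, so it also covers contracted
and mixed networks, and it gives the exact domain of the correspondence.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HN}, Hollands and Neitzke used the \emph{nonabelianization} of Gaiotto,
Moore and Neitzke \cite{GMN} to obtain two classical coordinate systems on moduli
of flat $SL(2)=SL(2,\C)$-connections from a single construction. These are the
coordinates of Fock and Goncharov \cite{FG} and the complexified Fenchel-Nielsen
coordinates \cite{Kou,Tan}. The purpose of this paper is to give a simpler proof
of their theorem.

\medskip

We first recall the setting. A \emph{spectral network} $\cW$ is a system of paths,
called walls, which issue from the branch points of a double cover
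$\pi:\Sigma\to C$. A \emph{$\cW$-pair} consists of a flat $SL(2)$-bundle $E$ on
$C$, a flat line bundle $\cL$ on the cover, and an identification of $E$ with
$\pi_*\cL$ which has a unipotent jump $1+e_w$ at each wall $w$. Such a pair gives
$E$ a \emph{$\cW$-framing} and makes $\cL$ \emph{equivariant}. Let
$\cM(C,SL(2),\cW)$ and $\cM(\Sigma,GL(1))$ be the moduli spaces of these two kinds
of object. Write $\cX_\gamma$ for the holonomy of $\cL$ along a cycle $\gamma$. If
$A$ is an annulus in $C\setminus\cW$, write $\cX_A$ for the holonomy along one
lift of its core. We will prove the following.

\medskip
\noindent\textbf{Theorem.}
{\itshape Let $\cW$ be a spectral network subordinate to $\Sigma\to C$.
\begin{enumerate}
\item[(a)] Every $\cW$-framed connection comes from exactly one $\cW$-pair, up to
equivalence. An equivariant connection comes from exactly one $\cW$-pair if and
only if $\cX_A^2\neq1$ for every annulus $A$. The resulting map
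\begin{equation}\label{eq:main}
\Psi:\ \cM(C,SL(2),\cW)\longrightarrow
\{\cX_A^2\neq1\text{ for all }A\}\subset\cM(\Sigma,GL(1))
\end{equation}
is an isomorphism of smooth complex varieties, and suitable holonomies
$\cX_{\gamma_1},\dots,\cX_{\gamma_d}$ are global coordinates on both.
\item[(b)] If $\cW$ is a Fock-Goncharov network, then $\Psi$ maps onto all of
$\cM(\Sigma,GL(1))$, and each Fock-Goncharov coordinate is a holonomy $\cX_\gamma$.
\item[(c)] If $\cW$ is a Fenchel-Nielsen network, then the $\cX_A^2$ are the
exponentiated complex length coordinates, and the holonomies along cycles crossing
the interior annuli are exponentiated complex twist coordinates.
\end{enumerate}}

In \cite[\S8.1]{HN} the target of $\Psi$ is written as the whole of
$\cM(\Sigma,GL(1))$, and the restrictions needed for Fenchel-Nielsen networks are
imposed in the examples \cite[\S9.3]{HN}. Part (a) shows that $\cX_A^2\neq1$
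cannot be dropped and that nothing else is needed. We recover the smaller domain
used there in \S\ref{sec:pants}. For mixed networks, the correspondence is
expected in \cite[\S5.5, \S9.4]{HN} and checked in examples.

The main difficulty lies in finding the $e_w$ when $\cW$ has double walls. In
\cite[\S7]{HN} this is done by solving two coupled matrix equations in six unknowns
on a pair of pants. We use instead the fact that a wall arriving at a branch point
lies next to a departing wall with the same label. Their jumps are triangular of
the same type, so they combine additively. Thus every branch point presents the
same equation with three factors as it would if no wall arrived there, and its
solution says that
\[
e_{\text{departing}}=e_{\text{arriving}}+(\text{a known term}).
\]
The walls fall into chains and cycles, and we solve this recursion along each one
separately. No path groupoids, gauge fixing or classification of networks are
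needed.

The definitions are in \S\ref{sec:networks} and \S\ref{sec:pairs}. We construct the
$\cW$-pair of a framed connection in \S\ref{sec:ab} and that of an equivariant
connection in \S\ref{sec:nonab}. In \S\ref{sec:moduli} we put the two together and
identify the coordinates. Only definitions are taken from \cite{HN} without proof.

\subsection*{Earlier work}

The Fock-Goncharov case goes back to \cite{GMN,Snakes}. Abelianization without
double walls has since been treated in \cite{Nik,GK,FrN,KR}. Gluing by projection
is a known device in that setting, and in \S\ref{sec:ab} we extend it to double
walls. Later treatments of Fenchel-Nielsen networks \cite{HK,HM} work with explicit
matrices, in examples or one pair of pants at a time. Coordinates which combine
shears with lengths and twists are constructed by other means in \cite{BKP}.

The recursion itself is also known. As a rule for counting solitons it is the
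traffic rule at a branch point of \cite[Appendix A]{GMN}, which Longhi
\cite{Longhi} applied to formal generating series on networks of double walls.
Hollands and Neitzke, having solved their equations, interpret the answer as an
infinite sum over detours. Our contribution is to base the whole proof on this
rule, as a finite linear system equivalent to flatness for a given $\cL$. The
cross-ratio computation and the twist flow argument in \S\ref{sec:moduli} were
already short in \cite[\S8]{HN}, and we follow the same ideas.

\section{Spectral networks}\label{sec:networks}

\subsection{Walls and regions}

Let $C$ be a connected oriented surface of finite type with $\chi(C)<0$, possibly
with punctures and boundary. Let $\pi:\Sigma\to C$ be a double cover, branched over
a finite nonempty set $B$ and trivial near the punctures and the boundary. The
surface $\Sigma'=\Sigma\setminus\pi^{-1}(B)$ is connected.

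A \emph{spectral network} $\cW$ is a finite collection of oriented paths on $C$,
the \emph{walls}, each labeled by an ordering $ij$ of the two sheets over it. We
call $j$ the \emph{fixed sheet} of the wall and $i$ its \emph{moving sheet}. The
conditions from \cite[\S2.1]{HN} which we use are these.
\begin{itemize}
\item Every wall starts at a branch point, and three start at each. Two consecutive
ones among these three have different fixed sheets, when the sheets are compared
through the sector between them.
\item A wall is either \emph{single} and ends at a puncture, or is one of the two
\emph{lanes} of a \emph{double wall}. The two lanes follow the same path in
opposite directions and have different fixed sheets. Apart from this, the
interiors of the walls are embedded and disjoint.
\item At least one wall ends at each puncture, and all those that do have the same
fixed sheet. We call it the fixed sheet of the puncture.
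\item Each component of $C\setminus\cW$ is a strip or an annulus. A \emph{strip} is
a polygon with exactly two vertices at punctures, its \emph{ends}. An
\emph{annulus} has one side made of double walls, and the other side either made of
double walls (an \emph{interior} annulus) or on $\partial C$. The cover is trivial
over each component.
\item There is a \emph{resolution}: either all lanes keep to the left (British) or
all keep to the right (American).
\end{itemize}

We take the resolution literally, and push the lanes apart while keeping their
endpoints. Each double wall then opens into a bigon, its \emph{median}. By a
\emph{region} we mean a strip, an annulus or a median.

A \emph{Fock-Goncharov network} has one branch point in each triangle of an ideal
triangulation, joined by single walls to the three vertices. Its regions are
strips, one for each edge. A \emph{Fenchel-Nielsen network} has two branch points
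in each pair of pants of a pants decomposition. They are the vertices of a theta
graph or a dumbbell of double walls, onto which the pair of pants retracts. The
cores of its interior annuli are the pants curves.

\subsection{Chains and cycles}\label{ssec:chains}

Let $w_1,w_2,w_3$ be the walls leaving a branch point, in counterclockwise order.
If $w_k$ is a lane, let $v_k$ be the opposite lane, which arrives beside it. In the
British resolution the counterclockwise order is
\[
v_1,\ w_1,\ v_2,\ w_2,\ v_3,\ w_3,
\]
with some $v_k$ possibly absent; see Figure~\ref{fig:branch}. We call $v_{k+1}$ the
\emph{predecessor} of $w_k$ and denote it by $w_k^-$, taking indices modulo $3$.
For the American resolution we use the mirror image of this rule. The fixed sheets
of $w_k$ and of $v_{k+1}$ both differ from that of $w_{k+1}$. Hence
\emph{a wall and its predecessor are adjacent and have the same fixed sheet.}

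\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \a/\n in {0/1,120/2,240/3}{
 \begin{scope}[rotate=\a]
  \fill[black!12] (0,0) -- (-11:2.2) -- (11:2.2) -- cycle;
  \draw[thick] (-11:2.2) -- (0,0) -- (11:2.2);
  \draw[thick,->] (0,0) -- (11:1.6);
  \draw[thick,->] (-11:2.2) -- (-11:1.4);
  \node at (12:2.55) {$w_{\n}$};
  \node at (-12:2.55) {$v_{\n}$};
  \draw[dashed,->] (104:0.9) arc (104:16:0.9);
 \end{scope}
}
\fill (0,0) circle (2pt);
\end{tikzpicture}
\caption{A branch point with three double walls, in the British resolution. The
medians are shaded. Each dashed arrow goes from $w_k^-$ to $w_k$.}
\label{fig:branch}
\end{figure}

Every lane is the predecessor of exactly one wall, and every wall has at most one
predecessor. So the walls are partitioned into finite \emph{chains} and
\emph{cycles}. A lane has its median on one side and a strip or annulus on the
other, and in passing to the next wall we follow the boundary of that strip or
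annulus. In a strip this leads to a puncture. Thus \emph{the cycles are exactly
the sides of the annuli which do not lie on $\partial C$.}

We will also use that \emph{the two ends of a strip have different fixed sheets.}
To see this, walk along the boundary of the strip from one end to the other. At
each corner we meet either a wall and its predecessor, or two consecutive departing
walls. So the fixed sheet changes exactly when the direction of the walls, relative
to our walk, is reversed. The first wall points backward and the last points
forward.

\section{Abelianization}\label{sec:pairs}

\subsection{$\cW$-pairs}

We denote a flat connection by the bundle which carries it. If $\cL$ is a flat line
bundle on $\Sigma'$, then locally $\pi_*\cL=\cL_1\oplus\cL_2$, with one summand for
each sheet. A \emph{$\cW$-pair} consists of
\begin{itemize}
\item a flat $SL(2)$-bundle $E$ on $C$,
\item a flat line bundle $\cL$ on $\Sigma'$,
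\item a flat isomorphism $\iota:E\to\pi_*\cL$ over each region,
\end{itemize}
such that the limits of $\iota$ on the two sides of a wall $w$ labeled $ij$ obey
\begin{equation}\label{eq:jump}
\iota_{\mathrm{left}}=(1+e_w)\,\iota_{\mathrm{right}},
\qquad e_w\in\Hom(\cL_i,\cL_j).
\end{equation}
Both limits are flat, so $e_w$ is flat along $w$. An \emph{equivalence} of
$\cW$-pairs is an isomorphism of the $SL(2)$-bundles and one of the line bundles,
compatible with $\iota$.

In \cite{HN} the jump across a double wall is written as a product of two such
factors, ordered by the resolution. This is the same definition: the product
determines its two factors, and hence determines $\iota$ on the median.

\subsection{Equivariant connections}\label{ssec:equiv}

A flat line bundle $\cL$ on $\Sigma'$ is \emph{equivariant} if $\pi_*\cL$ is
equipped with a flat volume form, that is, with a nondegenerate antisymmetric flat
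pairing between the two sheets. In a $\cW$-pair the volume form of $E$ provides
one, because the jumps have determinant $1$.

Choose free generators $g_0,\dots,g_d$ of $\pi_1(C\setminus B)$, so that
$d=|B|-\chi(C)$. One of them, say $g_0$, exchanges the sheets. After multiplying
the others by $g_0$ where necessary, we may assume that they preserve the sheets.
Let $\gamma_k$ be the lift of $g_k$ starting on the first sheet, for $k\geq1$.

An equivariant $\cL$ is then the same thing as an antidiagonal matrix for $g_0$ and
diagonal matrices for $g_1,\dots,g_d$, all in $SL(2)$, up to diagonal conjugation.
Conjugation brings the first to
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and leaves the others
unchanged. Therefore
\begin{equation}\label{eq:torus}
(\cX_{\gamma_1},\dots,\cX_{\gamma_d}):\
\cM(\Sigma,GL(1))\overset{\sim}{\longrightarrow}(\C^\times)^d,
\end{equation}
and every $\cX_\gamma$ is, up to sign, a Laurent monomial in these coordinates.

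The monodromy $M$ of $\pi_*\cL$ around a branch point $b$ is antidiagonal of
determinant $1$, so $M^2=-1$. In other words $\cX_{\gamma_b}=-1$, where $\gamma_b$
is a small loop on $\Sigma'$ around $\pi^{-1}(b)$.

We call $\cL$, or a $\cW$-pair containing it, \emph{regular} if $\cX_A^2\neq1$ for
every annulus $A$. The two lifts of the core have inverse holonomies, so the choice
of lift does not matter here.

\section{Constructing abelianizations}\label{sec:ab}

\subsection{Framings}

Let $E$ be a flat $SL(2)$-bundle whose monodromy around each annulus has distinct
eigenvalues. Choose a flat line subbundle near each puncture, and on each annulus
label the two eigenlines by the two sheets.\footnote{In \cite{HN} the eigenlines
are labeled by the two directions around the annulus, and a decoration of the
network converts directions into sheets.} These choices give each region $R$ two
flat lines $\ell_{R,1},\ell_{R,2}\subset E$, indexed by the sheets over $R$:
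\begin{itemize}
\item On an annulus, take the two eigenlines.
\item On a strip, take the line from each end, and index it by the fixed sheet of
that end.
\item On a median, for the fixed sheet $j$ of each lane, take the line with index
$j$ from the region on the other side of that lane.
\end{itemize}
The choices form a \emph{$\cW$-framing} if $\ell_{R,1}\neq\ell_{R,2}$ for every
$R$. For a Fock-Goncharov network this is the condition of \cite{HN}. For a
Fenchel-Nielsen network it is one inequality per double wall, and is implied by the
condition of \cite{HN}; see \S\ref{sec:pants}.

If $R$ and $R'$ lie on the two sides of a wall $w$ with fixed sheet $j$, then
along $w$
\begin{equation}\label{eq:common}
\ell_{R,j}=\ell_{R',j}.
\end{equation}
For a lane this holds by definition. For a single wall, both lines come from the
puncture at which it ends. We call the common line $\ell_w$.

\subsection{Gluing by projection}

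We now show that \emph{regular $\cW$-pairs and $\cW$-framed connections correspond
bijectively, up to equivalence.}

In a regular $\cW$-pair each region has two distinct flat lines
$\iota^{-1}(\cL_1)$ and $\iota^{-1}(\cL_2)$. They satisfy \eqref{eq:common},
because $1+e_w$ is the identity on $\cL_j$. So around a puncture the lines on the
fixed sheet join into one flat line. On an annulus the two lines are eigenlines,
with the distinct eigenvalues $\cX_A^{\pm1}$. Applied to these data, the three
rules above return the lines $\iota^{-1}(\cL_k)$ in every region, on the medians
by \eqref{eq:common}. Thus we have a $\cW$-framing.

Conversely, suppose given a $\cW$-framing. Any pair inducing it has, up to
equivalence, $\cL_k=\ell_{R,k}$ over each region $R$, with $\iota$ the
decomposition $E=\ell_{R,1}\oplus\ell_{R,2}$. It remains to glue $\cL$ over the
walls. Condition \eqref{eq:jump} says exactly that the jump is the identity on
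$\cL_j$ and on $\pi_*\cL/\cL_j$. So it holds if and only if we glue by the identity
of $\ell_w$ on the fixed sheet, and by the projection along $\ell_w$,
\begin{equation}\label{eq:proj}
\ell_{R,i}\overset{\sim}{\longrightarrow}E/\ell_w
\overset{\sim}{\longleftarrow}\ell_{R',i},
\end{equation}
on the moving sheet. Both arrows are flat, and they are isomorphisms because the
two lines of each region are distinct. The walls are disjoint in $C\setminus B$, so
these gluings define a flat line bundle on $\Sigma'$ with nothing further to check.
It is regular, since $\cX_A^{\pm1}$ are the eigenvalues of the monodromy of $E$
around $A$. This proves both existence and uniqueness.

\section{Constructing nonabelianizations}\label{sec:nonab}

Fix an equivariant $\cL$. In this section we show that \emph{$\cL$ comes from
exactly one $\cW$-pair if it is regular, and from none or infinitely many if it is
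not.}

Given flat sections $e_w$ of $\Hom(\cL_i,\cL_j)$ along the walls, cut $\pi_*\cL$
along the walls and reglue it by \eqref{eq:jump}. The result is a flat
$SL(2)$-bundle on $C\setminus B$. It extends over $C$, and so gives a $\cW$-pair,
exactly when its monodromy around each branch point is trivial. Every pair
containing $\cL$ arises in this way. Different choices of the $e_w$ give
inequivalent pairs, because the automorphisms of $\cL$ are scalars.

\subsection{The equation at a branch point}

For a wall $w$ starting at $b$, let $d_w:\cL_i\to\cL_j$ be the parallel transport
of $\pi_*\cL$ once clockwise around $b$, restricted to the moving sheet. We extend
it to a flat section along $w$. We claim that \emph{the monodromy around $b$ is
trivial if and only if the three walls starting at $b$ satisfy}
\begin{equation}\label{eq:rec}
e_w=e_{w^-}+d_w.
\end{equation}
Here $e_{w^-}$ is transported to $w$ through the corner between the two walls, and
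is $0$ if $w$ has no predecessor.

A small counterclockwise circle around $b$ crosses departing walls from right to
left and arriving walls from left to right. The walls $w$ and $w^-$ are adjacent
and have the same fixed sheet, so $e_we_{w^-}=e_{w^-}e_w=0$. In either order,
crossing both of them therefore contributes the single factor
\[
(1+e_w)(1-e_{w^-})=1+(e_w-e_{w^-}).
\]
Put $f_k=e_{w_k}-e_{w_k^-}$. Start the circle just before it crosses $w_1$ and
$w_1^-$, and trivialize $\pi_*\cL$ along it by parallel transport. The monodromy of
the reglued bundle is
\[
M(1+f_3)(1+f_2)(1+f_1),
\]
where $M$ is the monodromy of $\pi_*\cL$. Use a basis $(s,Ms)$, with $s$ on the
fixed sheet of $w_1$. Since the fixed sheets alternate and $M^2=-1$, the monodromy
is trivial exactly when the entries $x,y,z$ of $f_1,f_2,f_3$ satisfy
\[
\begin{pmatrix}1&z\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\y&1\end{pmatrix}
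\begin{pmatrix}1&x\\0&1\end{pmatrix}
=\begin{pmatrix}1+yz&x+z+xyz\\y&1+xy\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix}=M^{-1}.
\]
The unique solution is $y=-1$, $x=z=1$. These are the corresponding entries of
$M^{-1}$, so the solution is $f_k=d_{w_k}$, as claimed.

\subsection{Solving the recursion}

The equations \eqref{eq:rec} for different chains and cycles are independent. Along
a chain they determine the $e_w$ one after another.

Now let $w_1,\dots,w_r$ be the successive walls of a cycle, forming a side of an
annulus $A$. The equations for $w_1,\dots,w_{r-1}$ express their unknowns in terms
of $e_{w_r}$. Let $X=\cX_A^{\pm1}$ be the holonomy of $\cL$ around $A$, on the
fixed sheet and in the direction of the cycle. The moving sheet has holonomy
$X^{-1}$, so $\Hom(\cL_i,\cL_j)$ has holonomy $X^2$. The remaining equation is
therefore
\begin{equation}\label{eq:cycle}
(1-X^2)\,e_{w_r}=d_{w_1}+\dots+d_{w_r},
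\end{equation}
where each term on the right is transported forward along the cycle to $w_r$. This
has one solution if $X^2\neq1$, and none or infinitely many if $X^2=1$. Since every
annulus has at least one side which is a cycle, the statement at the start of this
section follows.

\section{Moduli spaces and coordinates}\label{sec:moduli}

\subsection{Moduli spaces}

By \S\ref{sec:ab} and \S\ref{sec:nonab}, the forgetful maps
\[
\cM(C,SL(2),\cW)\ \longleftarrow\
\{\text{regular $\cW$-pairs}\}/\!\sim\ \longrightarrow\
\{\cX_A^2\neq1\text{ for all }A\}
\]
are bijections. This defines the bijection $\Psi$ of \eqref{eq:main}.

To see that it is algebraic, we describe its source as a variety. Fix a branch
point $b$. A framed connection with a unimodular basis of $E_b$ is given by its
monodromy and by its framing lines, transported to $b$ along fixed paths. Such
data form a locally closed subset of
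$\Hom(\pi_1(C,b),SL(2))\times(\mathbb P^1)^N$. The lines $\ell_w$ of the three
walls leaving $b$ are pairwise distinct. Indeed, $\ell_w=\ell_{w^-}$ near $b$ by
\eqref{eq:common}, so any two of them are the two lines of a region touching $b$.
Requiring these three lines to be $0,1,\infty$ fixes the basis up to a sign, which
acts trivially. The resulting locally closed set is $\cM(C,SL(2),\cW)$.

Each $\cX_\gamma$ is a composite of parallel transports of $E$ and projections
\eqref{eq:proj}, so $\Psi$ is a morphism. In the other direction, the monodromy and
the framing lines of $E$ are given by products of transports of $\pi_*\cL$ and
jumps $1\pm e_w$. By \eqref{eq:rec} and \eqref{eq:cycle}, their entries are
polynomials in the $\cX_{\gamma_k}^{\pm1}$ and the $(1-\cX_A^2)^{-1}$. The
projective transformation taking three distinct lines to $0,1,\infty$ depends
algebraically on them. So $\Psi^{-1}$ is a morphism too. With \eqref{eq:torus},
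this identifies $\cM(C,SL(2),\cW)$ with an open subset of $(\C^\times)^d$ and
proves part (a).

\subsection{Fock-Goncharov coordinates}

A Fock-Goncharov network has no annuli, so $\Psi$ maps onto $\cM(\Sigma,GL(1))$.

Fix an edge of the triangulation. In the universal cover of $C$ it is the diagonal
$p_1p_3$ of a quadrilateral with vertices $p_1,p_2,p_3,p_4$ in counterclockwise
order. Let $s_k$ be a flat section spanning the framing line of $p_k$. Let $b$ and
$b'$ be the branch points in the triangles $p_1p_2p_3$ and $p_3p_4p_1$. Define a
cycle $\gamma$ by starting over the diagonal, on the sheet whose line is $\C s_1$,
and going counterclockwise first around $b$ and then around $b'$.

The first half of $\gamma$ crosses the walls to $p_1,p_2,p_3$ on their fixed,
moving and fixed sheets respectively. By \eqref{eq:proj} its transport is the
projection of $\C s_1$ to $\C s_3$ along $s_2$. In the same way the second half
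projects $\C s_3$ to $\C s_1$ along $s_4$. Hence
\begin{equation}
\cX_\gamma=\frac{s_1\wedge s_2}{s_3\wedge s_2}\cdot
\frac{s_3\wedge s_4}{s_1\wedge s_4},
\qquad
\cX_{\gamma+\gamma_b}
=\frac{(s_1\wedge s_2)(s_3\wedge s_4)}{(s_2\wedge s_3)(s_1\wedge s_4)}.
\end{equation}
The last cross-ratio is by definition the Fock-Goncharov coordinate of the edge.
This proves part (b).

\subsection{Fenchel-Nielsen coordinates}

Let $\cW$ be a Fenchel-Nielsen network. The exponentiated complex length of a curve
is the square of an eigenvalue of its monodromy, and the framing says which
eigenvalue to take. On an annulus $A$ we have $E\simeq\cL_1\oplus\cL_2$, so
\emph{the exponentiated length of the core of $A$ is $\cX_A^2$.}

The \emph{twist} by $\lambda\in\C^\times$ along an interior annulus $A$ cuts $E$
along the core and reglues it by $\lambda$ on $\ell_{A,1}$ and by $\lambda^{-1}$ on
$\ell_{A,2}$. As in \cite[\S8.4]{HN}, an \emph{exponentiated twist coordinate} for
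$A$ is characterized by its behavior under twisting. It is a nonvanishing function
which this twist multiplies by $\lambda^2$, and which the twists along the other
annuli leave unchanged.

Choose an arc across $A$ joining branch points on its two sides. Consider the loop
which runs along the arc, circles one end, runs back and circles the other end. It
lifts to a cycle $\beta_A$ on $\Sigma'$, which crosses the core of $A$ once on each
sheet, in opposite directions, and crosses no other core.

If we twist $E$, and reglue $\cL$ by $\lambda$ and $\lambda^{-1}$ over the core,
then the same $\iota$ and the same jumps still define a regular $\cW$-pair. So
$\Psi$ intertwines the two regluings. For one of the two orientations of $\beta_A$,
each of its two crossings multiplies the holonomy by $\lambda$. Twists along other
annuli do not affect it. Thus \emph{$\cX_{\beta_A}$ is an exponentiated twist
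coordinate for $A$}, as is the holonomy along any other cycle with the same
crossings.

Finally we check that these lengths and twists form a complete system. For a pair
of pants $P$, the group $\pi_1(P\setminus B)$ is free on a loop around one branch
point and three loops around the boundary circles. By \S\ref{ssec:equiv}, an
equivariant connection over $P$ is classified by its three boundary holonomies,
which are arbitrary. Two gluings along a pants curve differ by
$\mathrm{diag}(\lambda,\lambda^{-1})$. Hence the $\cX_A$ can be prescribed freely
in $\C^\times\setminus\{\pm1\}$, and two framed connections with the same $\cX_A$
differ by twists.

It follows that any other twist coordinate for $A$ is $\cX_{\beta_A}$ times a
function of the eigenvalues $\cX_{A'}$. This is the usual freedom in choosing the
origin of the twist. It also follows that the $\cX_A$ and $\cX_{\beta_A}$ determine
$E$ up to twists by $\lambda=\pm1$, and so determine the associated
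$PSL(2)$-connection. This proves part (c).

\section{Pairs of pants}\label{sec:pants}

The proof of the theorem is now complete. We close by comparing it with the
formulas and the genericity conditions of \cite{HN} on a pair of pants $P$.

\subsubsection*{The two molecules}

The six lanes of the theta graph, called molecule I in \cite{HN}, form three cycles
of length $2$. So \eqref{eq:cycle} gives
\[
e_w=\frac{d_w+d_{w^-}}{1-X^2}
\]
for every lane. The lanes of the dumbbell, molecule II, form cycles of lengths $1$,
$1$ and $4$. This accounts for the numerators with two terms, and with one or four
terms, in the solutions listed in \cite[\S9.3]{HN}.

\subsubsection*{Irreducibility}

In \cite[\S5.3]{HN} all four eigenlines of two adjacent annuli are required to be
distinct, and in \cite[\S9.3]{HN} the connection is required to be irreducible on
each pair of pants. Both conditions imply ours.

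Indeed, a flat line over $P$ would be a common eigenline of all its boundary
monodromies, so the first condition implies the second. Next, extend an arc
transverse to a double wall through the neighboring annuli until it reaches
$\partial P$. The union of this arc with the one or two boundary circles it meets
is a deformation retract of $P$. If the two lines of the median were equal, they
would give a flat line over this graph, and hence over $P$. So irreducibility
implies that the labeled eigenlines form a $\cW$-framing.

Both conditions are open, so $\Psi$ restricts to a diffeomorphism from either locus
onto an open subset of $\cM(\Sigma,GL(1))$. The image of the irreducible locus is
cut out by the further inequalities
\begin{equation}\label{eq:irr}
\cX_1^{\pm1}\cX_2^{\pm1}\cX_3^{\pm1}\neq1
\end{equation}
on each pair of pants, where $\cX_1,\cX_2,\cX_3$ are its boundary holonomies and
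the signs are independent. These are the inequalities imposed in
\cite[\S9.3]{HN}.

The criterion \eqref{eq:irr} is classical (see for example \cite{Kab}), and we
recall its proof. Write the boundary monodromies as $M_1M_2M_3=1$. Their
eigenvalues on a common eigenline have product $1$. Conversely, suppose that some
eigenvalues $x_k$ of the $M_k$ have product $1$, and put $N_k=M_k/x_k$. Choose
$v\neq0$ with $N_3v=v$. Since $N_1N_2N_3=1$, we have
\[
(N_2-1)v=(N_1^{-1}-1)v.
\]
If this vector vanishes, then $v$ is a common eigenvector. Otherwise it spans the
images of both rank one operators $N_2-1$ and $N_1^{-1}-1$, and so is itself a
common eigenvector.

\end{document}
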